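\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\begin{center}
{\large \bf A direct construction of the inverse Kazhdan-Lusztig polynomial of a matroid}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
Gao and Xie used Kazhdan-Lusztig-Stanley theory to prove that the recursion defining the inverse Kazhdan-Lusztig polynomial of a matroid has a unique solution. We give a short, self-contained proof. The solution is obtained by reversing a sum of palindromic polynomials, one for each flat, and it is verified by a single interchange of summation. The same construction reduces their formula for uniform matroids to one telescoping sum.

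\noindent \emph{AMS Classification 2020:} 05B35

\section{Introduction}

The polynomials that Kazhdan and Lusztig \cite{KL} attached to a Coxeter group are determined by a recursion and a degree bound. Elias, Proudfoot and Wakefield \cite{EPW} carried this definition over to matroids, and Gao and Xie \cite{GX} introduced a companion invariant, the inverse Kazhdan-Lusztig polynomial of a matroid. In each case the recursion has more equations than unknown coefficients, so the existence of a solution needs proof. The purpose of this paper is to simplify that proof for the inverse polynomial.

We keep the notation of \cite{EPW,GX}. Let $M$ be a matroid with ground set $E$ and lattice of flats $L(M)$. For a flat $F$, write $M_F$ for the restriction to $F$ and $M^F$ for the contraction by $F$, and put $\rk F=\rk M_F$. The characteristic polynomial of a loopless matroid $M$ is denoted by $\chi_M(t)$. The Kazhdan-Lusztig polynomial $P_M(t)$ is defined by the following result, which we need only for Theorem \ref{thm-rel}.

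\begin{thm}[{\cite[Theorem 2.2]{EPW}}]\label{thm-P}
Exactly one family of polynomials $P_M(t)\in\mathbb{Z}[t]$, indexed by loopless matroids, has the following properties: $P_M(t)=1$ in rank zero, $\deg P_M(t)<\frac12\rk M$ in positive rank, and
\begin{equation}\label{eq-P}
t^{\rk M}P_M(t^{-1})=\sum_{F\in L(M)}\chi_{M_F}(t)\,P_{M^F}(t).
\end{equation}
\end{thm}

The main theorem of Gao and Xie defines the inverse Kazhdan-Lusztig polynomial $Q_M(t)$.

\begin{thm}[{\cite[Theorem 1.2]{GX}}]\label{thm-Q}
Exactly one family of polynomials $Q_M(t)\in\mathbb{Z}[t]$, indexed by matroids, has the following properties:
\begin{itemize}
\item[$(i)$] $Q_M(t)=1$ when $\rk M=0$;
\item[$(ii)$] $\deg Q_M(t)<\frac12\rk M$ when $\rk M>0$;
\item[$(iii)$] for all $M$,
\begin{equation}\label{eq-Q}
(-t)^{\rk M}Q_M(t^{-1})=\sum_{F\in L(M)}(-1)^{\rk F}Q_{M_F}(t)\,t^{\rk M^F}\chi_{M^F}(t^{-1}).
\end{equation}
\end{itemize}
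\end{thm}

The proof in \cite{GX} shows that $\chi$ is a kernel in the incidence algebra of $L(M)$, applies the existence theorem for Kazhdan-Lusztig-Stanley functions \cite[Corollary 6.7]{Sta}, and inverts the resulting function. The work lies in that existence theorem. It is proved by an induction in which the kernel identity and the earlier cases of the recursion show that each new equation is consistent; see \cite[Theorem 2.2]{Pro}. The proof of Theorem \ref{thm-P} in \cite{EPW} has the same form, and is traced there to Lusztig and Gabber.

The work closest to ours concerns palindromic polynomials. Proudfoot, Xu and Young \cite{PXY} proved that the $Z$-polynomial of a matroid is palindromic. Braden and Vysogorets \cite[Lemma 2.1 and Theorem 2.2]{BV} then defined $P_M(t)$ by completing a given polynomial to a palindromic one, an idea that we borrow. The counterpart for $Q_M(t)$ is the inverse $Z$-polynomial, a M\"obius-weighted sum of the polynomials $Q_{M_F}(t)$. It was introduced by Ferroni, Matherne, Stevens and Vecchi \cite{FMSV} and studied by Gao, Ruan and Xie \cite{GRX}, who credit its palindromicity to \cite{BHMPW}. Braden, Ferroni, Matherne and Nepal \cite[Theorem 2.2]{BFMN} record that this palindromicity, with $(i)$ and $(ii)$, characterizes $Q_M(t)$. To obtain Theorem \ref{thm-Q} from that characterization, one must still pass from the weighted sum to \eqref{eq-Q}.

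Our proof reverses the order of construction. We build the palindromic polynomials first, by a recursion that involves neither $Q$ nor $\chi$ nor the M\"obius function, and we read off $Q_M(t)$ from their unweighted sum. Equation \eqref{eq-Q} then holds term by term, because the characteristic polynomials of the contractions of a matroid add up to a power of $t$. No kernel identity, inversion or consistency check is needed. The palindromic polynomials turn out to be the signed inverse $Z$-polynomials (Remark \ref{rem-Y}), so what is new here is the route and not the objects.

For completeness we also prove the relations between $P$ and $Q$.

\begin{thm}[{\cite[Theorem 1.3]{GX}}]\label{thm-rel}
If $M$ is loopless and has positive rank, then
\[
\sum_{F\in L(M)}(-1)^{\rk F}Q_{M_F}(t)\,P_{M^F}(t)=0
=\sum_{F\in L(M)}(-1)^{\rk M^F}P_{M_F}(t)\,Q_{M^F}(t).
\]
\end{thm}

The four formulas displayed in \cite{GX} come from isolating the term $F=\emptyset$ or $F=E$ in these two sums.

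Section \ref{sec-2} contains the proofs of Theorems \ref{thm-Q} and \ref{thm-rel}. In Section \ref{sec-3} we apply the construction to boolean and uniform matroids, and Section \ref{sec-4} raises a question about it.

\section{The inverse Kazhdan-Lusztig polynomial}\label{sec-2}

Throughout this section $r=\rk M$, and $F,G,H$ denote flats of $M$.

\subsection{Existence and uniqueness}

We use one classical fact about characteristic polynomials: for every flat $G$,
\begin{equation}\label{eq-chi}
\sum_{F\geq G}\chi_{M^F}(t)=t^{r-\rk G}.
\end{equation}
Indeed, $\chi_{M^F}(t)=\sum_{H\geq F}\mu(F,H)\,t^{r-\rk H}$ by definition, where $\mu$ is the M\"obius function of $L(M)$, and $\sum_{G\leq F\leq H}\mu(F,H)$ is $1$ for $H=G$ and $0$ for $H>G$. Each $M^F$ is loopless, so the following proof applies even if $M$ has loops.

\begin{proof}[Proof of Theorem \ref{thm-Q}]
We define polynomials $\hat Y_M(t)$ by recursion on the rank. If $r=0$, let $\hat Y_M(t)=1$. If $r>0$, write
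\begin{equation}\label{eq-s}
\sum_{G\neq E}\hat Y_{M_G}(t)=\sum_j s_jt^j,
\quad\text{and let}\quad
\hat Y_M(t)=-\sum_{j=0}^{r}s_{\min(j,\,r-j)}\,t^j .
\end{equation}
Thus $\hat Y_M(t)$ is palindromic, in the sense that $t^r\hat Y_M(t^{-1})=\hat Y_M(t)$, and it cancels the first sum in all degrees $j\leq r/2$. Now define $Q_M(t)$ by
\begin{equation}\label{eq-def}
(-t)^{r}Q_M(t^{-1})=\sum_{G}\hat Y_{M_G}(t).
\end{equation}
Clearly $(i)$ holds. For $r>0$, the right side has integer coefficients and contains only powers $t^j$ with $r/2<j\leq r$. Hence $Q_M(t)\in\mathbb{Z}[t]$ and $(ii)$ holds.

Apply \eqref{eq-def} to $M_F$, replace $t$ by $t^{-1}$, and use palindromicity. This gives
\begin{equation}\label{eq-rev}
(-1)^{\rk F}Q_{M_F}(t)=\sum_{G\leq F}t^{\rk F-\rk G}\,\hat Y_{M_G}(t).
\end{equation}
By \eqref{eq-rev} and \eqref{eq-chi}, the right side of \eqref{eq-Q} equals
\[
\sum_{G}\hat Y_{M_G}(t)\;t^{r-\rk G}\sum_{F\geq G}\chi_{M^F}(t^{-1})=\sum_{G}\hat Y_{M_G}(t).
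\]
By \eqref{eq-def} this is the left side of \eqref{eq-Q}, which proves $(iii)$.

For uniqueness, suppose that two solutions agree in all ranks below $r>0$, and let $D(t)$ be their difference at $M$. Subtracting the two instances of \eqref{eq-Q} leaves only the term $F=E$, so $t^rD(t^{-1})=D(t)$. The right side has only terms of degree below $r/2$, and the left side only terms of degree above $r/2$. Hence $D(t)=0$.
\end{proof}

Comparing the coefficients of $t^{r-j}$ in \eqref{eq-def}, we also obtain
\begin{equation}\label{eq-coef}
[t^j]\,Q_M(t)=(-1)^r(s_{r-j}-s_j)\qquad\text{for } 0\leq j<r/2.
\end{equation}

\begin{rem}\label{rem-Y}
M\"obius inversion turns \eqref{eq-rev} into
\[
\hat Y_M(t)=\sum_F(-1)^{\rk F}Q_{M_F}(t)\,t^{r-\rk F}\mu(F,E).
\]
This is the definition of $\hat Y_M(t)$ in \cite{FMSV,GRX}, where $(-1)^r\hat Y_M(t)$ is the inverse $Z$-polynomial. The identification explains our notation and is not used in any proof.
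\end{rem}

\subsection{The relations between the two polynomials}

The following argument is a standard one; compare \cite[Section 2.4]{Pro}.

\begin{proof}[Proof of Theorem \ref{thm-rel}]
Let $p,q,\chi$ be the square matrices indexed by $L(M)$ whose $(F,G)$ entries are $P_N(t)$, $(-1)^{\rk N}Q_N(t)$ and $\chi_N(t)$ for $F\leq G$, where $N=(M_G)^F$, and are zero otherwise. The operation $\overline{a}_{FG}(t)=t^{\rk G-\rk F}a_{FG}(t^{-1})$ is an involution that preserves matrix products. Applied to all the minors $N$, equations \eqref{eq-P} and \eqref{eq-Q} say that $\overline p=\chi p$ and $\overline q=q\overline\chi$. The latter is equivalent to $q=\overline q\chi$, so
\[
\overline{qp}=\overline q\,\chi\,p=qp.
\]
For $F<G$, the entry $(qp)_{FG}$ has degree less than $\frac12(\rk G-\rk F)$. Being equal to its own reversal, it vanishes. The diagonal entries are $1$, so $qp=I$ and therefore also $pq=I$. The two sums in the theorem are the $(\emptyset,E)$ entries of these products.
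\end{proof}

\section{Special matroids}\label{sec-3}

We now run the recursion \eqref{eq-s} in the two cases treated in \cite{GX}.

\subsection{Boolean matroids}

Let $B_n$ be the boolean matroid of rank $n\geq0$.

\begin{lem}\label{lem-B}
We have $\hat Y_{B_n}(t)=(-1-t)^n$ and $Q_{B_n}(t)=1$.
\end{lem}

\begin{proof}
The case $n=0$ holds by definition. For $n>0$, induction and the binomial theorem show that the first sum in \eqref{eq-s} is $(-t)^n-(-1-t)^n$. The palindromic polynomial that cancels it in degrees at most $n/2$ is $(-1-t)^n$. The right side of \eqref{eq-def} is then $(-t)^n$.
\end{proof}

\subsection{Uniform matroids}

Write $U_{m,d}$ for the uniform matroid with $m+d$ elements and rank $d$. The original proof of the next formula uses the multiplicativity of $Q$, the characteristic polynomials of uniform matroids, and the reduction of two double sums. Uniform matroids have since been treated by symmetric functions \cite{GXY} and by a deletion formula \cite{BFMN}. We need only \eqref{eq-coef} and Lemma \ref{lem-B}.

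\begin{thm}[{\cite[Theorem 3.3]{GX}}]\label{thm-U}
For $m,d\geq1$,
\[
Q_{U_{m,d}}(t)=\binom{m+d}{d}\sum_{0\leq j<d/2}\frac{m(d-2j)}{(m+j)(m+d-j)}\binom dj t^j .
\]
\end{thm}

\begin{proof}
Put $n=m+d$. The proper flats are the subsets of size less than $d$, and their restrictions are boolean. So the first sum in \eqref{eq-s} is $\sum_{i<d}\binom ni(-1-t)^i$. For $0\leq j<d$, Pascal's rule makes its coefficient telescope:
\begin{align*}
s_j=\binom nj\sum_{i=j}^{d-1}(-1)^i\binom{n-j}{i-j}
&=(-1)^{d-1}\binom nj\binom{n-j-1}{d-j-1}\\
&=(-1)^{d-1}\binom nd\binom dj\frac{d-j}{n-j}.
\end{align*}
The last expression also gives the correct value $s_d=0$. By \eqref{eq-coef}, for $0\leq j<d/2$,
\[
[t^j]\,Q_{U_{m,d}}(t)=\binom nd\binom dj\left(\frac{d-j}{m+d-j}-\frac{j}{m+j}\right),
\]
and the difference in parentheses equals $\frac{m(d-2j)}{(m+j)(m+d-j)}$.
\end{proof}

For $j\leq d/2$, the numbers $-s_j$ are the coefficients of $\hat Y_{U_{m,d}}(t)$. They were found in \cite[Theorem 1.1]{GRX}, in a derivation that quotes Theorem \ref{thm-U}. Here the deduction runs in the opposite direction.

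\section{Open problems}\label{sec-4}

Gao and Xie conjectured that the coefficients of $Q_M(t)$ are nonnegative and log-concave. Braden, Huh, Matherne, Proudfoot and Wang \cite{BHMPW} proved nonnegativity by Hodge-theoretic methods, while a preprint of Badalov \cite{Bad} gives counterexamples to log-concavity. Our construction does not by itself determine the signs of the coefficients, but \eqref{eq-coef} restates nonnegativity in terms of the elementary recursion \eqref{eq-s}.

\begin{prob}
Find a combinatorial proof that $(-1)^r(s_{r-j}-s_j)\geq0$ for every matroid of rank $r$ and all $0\leq j<r/2$.
\end{prob}

\begin{thebibliography}{99}

\bibitem{Bad} E. Badalov, Prescribed Tur\'an sign patterns for inverse Kazhdan-Lusztig polynomials of matroids, arXiv:2609.13417.

\bibitem{BFMN} T. Braden, L. Ferroni, J.P. Matherne and N. Nepal, Inverse Kazhdan-Lusztig polynomials of matroids under deletion, arXiv:2510.01086.

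\bibitem{BHMPW} T. Braden, J. Huh, J.P. Matherne, N. Proudfoot and B. Wang, Singular Hodge theory for combinatorial geometries, arXiv:2010.06088.

\bibitem{BV} T. Braden and A. Vysogorets, Kazhdan-Lusztig polynomials of matroids under deletion, Electron. J. Combin. 27(1) (2020), P1.17.

\bibitem{EPW} B. Elias, N. Proudfoot and M. Wakefield, The Kazhdan-Lusztig polynomial of a matroid, Adv. Math. 299 (2016), 36--70.

\bibitem{FMSV} L. Ferroni, J.P. Matherne, M. Stevens and L. Vecchi, Hilbert-Poincar\'e series of matroid Chow rings and intersection cohomology, Adv. Math. 449 (2024), 109733.

\bibitem{GRX} A.L.L. Gao, X. Ruan and M.H.Y. Xie, The inverse $Z$-polynomial of a matroid, arXiv:2507.01332.

\bibitem{GX} A.L.L. Gao and M.H.Y. Xie, The inverse Kazhdan-Lusztig polynomial of a matroid, J. Combin. Theory Ser. B 151 (2021), 375--392; arXiv:2007.15349.

\bibitem{GXY} A.L.L. Gao, M.H.Y. Xie and A.L.B. Yang, The equivariant inverse Kazhdan-Lusztig polynomials of uniform matroids, arXiv:2105.08546.

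\bibitem{KL} D. Kazhdan and G. Lusztig, Representations of Coxeter groups and Hecke algebras, Invent. Math. 53 (1979), 165--184.

\bibitem{Pro} N. Proudfoot, The algebraic geometry of Kazhdan-Lusztig-Stanley polynomials, EMS Surv. Math. Sci. 5 (2018), 99--127.

\bibitem{PXY} N. Proudfoot, Y. Xu and B. Young, The $Z$-polynomial of a matroid, Electron. J. Combin. 25(1) (2018), P1.26.

\bibitem{Sta} R.P. Stanley, Subdivisions and local $h$-vectors, J. Amer. Math. Soc. 5 (1992), 805--851.

\end{thebibliography}

\end{document}
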